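\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\partial}
\newcommand{\Om}[1]{\Omega^{#1\text{-Witt}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Intersection homology with arbitrary coefficients:\\ a cubic threefold and $G$-Witt bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the middle mod $2$ intersection homology of the cubic threefold $x_0x_1x_2=x_3^2x_4$ has odd dimension. It follows that oriented $\Z_2$-Witt bordism is $\Z_2$ in every dimension $4j+2\geq 6$, where it has been recorded as zero. We then compute the oriented bordism theory of $G$-Witt spaces for every abelian group $G$, extending the results of Siegel and Friedman for fields.
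\end{abstract}

\textbf{Mathematics Subject Classification: } 55N33, 57Q20, 57N80

\textbf{Keywords: } intersection homology, Witt space, Witt bordism, toric variety

\tableofcontents

\section{Introduction}

This paper has two parts. The first constructs oriented six-dimensional spaces whose middle intersection homology at the prime $2$ has odd length. The second computes Witt bordism with an arbitrary coefficient group, with these spaces among the generators. We begin with some context; the definitions are reviewed in Section \ref{S: background}.

An oriented pseudomanifold is \emph{$G$-Witt} if $I^{\bar m}H_k(L;G)=0$ for each of its even-dimensional links $L^{2k}$. When $G$ is a field, this condition makes the intersection homology of Goresky and MacPherson \cite{GM} self-dual. Siegel \cite{Si} proved that the bordism group $\Om{\Q}_n$ is the Witt group $W(\Q)$ when $n$ is a positive multiple of $4$, and that it vanishes for all other $n>0$. Friedman \cite{F09} gave the corresponding statement for any field, with $W(\Z_p)$ in place of $W(\Q)$ in characteristic $p$.

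In characteristic $2$ and dimension $4j+2$, the argument of \cite{F09} has a gap, since a skew-symmetric form need not be alternating. Friedman pointed this out in \cite{F12,F13}. He showed that $\Om{\Z_2}_{4j+2}$ is either $0$ or $\Z_2$, that it is $0$ for $j=0$, and that a nonzero class could not contain a space with only isolated singularities. Later \cite{F15} he referred to Goresky and Pardon \cite[Section 10.5]{GP} for the missing case. There the groups are given as zero. Our first result is that they are not.

\begin{theorem}\label{T: cubic}
Let $V\subset \C P^4$ be the cubic $x_0x_1x_2=x_3^2x_4$. Then $I^{\bar m}H_3(V;\Z_2)$ has odd dimension. For every field $K$ of characteristic $2$ and every $j\geq1$,
$$\Om{K}_{4j+2}\cong\Z_2,$$
generated by $V\times(\C P^2)^{j-1}$.
\end{theorem}

Because this conflicts with published statements, we also give a second, independent example, in which a $3$-cycle of odd self-intersection can be seen directly (Section \ref{S: second}).

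Theorem \ref{T: cubic} finishes the computation for a single field. However, a space can be Witt over some fields and not over others \cite{F09}, so one would like to know the bordism of spaces that are Witt over any prescribed family of fields. This is $G$-Witt bordism for $G$ the direct sum of the fields. We compute it for all abelian groups $G$.

Call $G$ \emph{bounded} if $NG=0$ for some $N\geq1$. Let $S(G)$ be the set of prime powers $q>1$ for which $\Z_q$ is a direct summand of $G$, and put
$$A_n(G)=\begin{cases}
\bigoplus_{p^m\in S(G)}W(\Z_p), & n\equiv 0\bmod 4,\ n\geq4,\\
\bigoplus_{2^m\in S(G)}\Z_2, & n\equiv 2\bmod 4,\ n\geq 6,\\
0,&\text{otherwise.}
\end{cases}$$

\begin{theorem}\label{T: main}
Let $G$ be any abelian group.
\begin{enumerate}
\item $\Om{G}_0\cong\Z$.
\item If $G$ is unbounded and $n$ is a positive multiple of $4$, then
$$\Om{G}_n\cong W(\Q)\oplus A_n(G).$$
\item In all other cases with $n>0$, $\Om{G}_n\cong A_n(G)$.
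\end{enumerate}
The classes are detected by the middle intersection forms over the rings $\Z_q$, $q\in S(G)$, together with the form over $\Q$ when $G$ is unbounded. All of these groups are generated by complex projective toric varieties.
\end{theorem}

\begin{theorem}\label{T: theory}
Let $h_*=H_*(\,\cdot\,;\Z)$ if $G$ is bounded, and let $h_*=\Om{\Q}_*(\cdot)$ otherwise. There is an isomorphism of homology theories on CW complexes
$$\Om{G}_n(Y)\cong h_n(Y)\oplus\bigoplus_{r+s=n}H_r(Y;A_s(G)).$$
\end{theorem}

A field of characteristic $0$ is unbounded and has $S(G)=\emptyset$, which gives Siegel's theorem. A field of characteristic $p$ is bounded and has $S(G)=\{p\}$, which gives the theorems of \cite{F09}, corrected at $p=2$. Spaces that are Witt over every field at once have bordism group $W(\Q)\oplus\bigoplus_pW(\Z_p)$ in dimensions $4j\geq4$ and $\Z_2$ in dimensions $4j+2\geq6$. The $\Z$-Witt and $\Q$-Witt bordism theories coincide.

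We prove injectivity by Siegel's singular surgery on irreducible cycles, which was adapted to $\Z_p$ in \cite{F09}. The new point is that one surgery can be controlled for all coefficient groups simultaneously (Proposition \ref{P: surgery}). The proof of Theorem \ref{T: theory} rests, as in \cite{F09}, on the $2$-local splitting argument of Taylor and Williams \cite{TW}.

\section{Background material}\label{S: background}

For $d\geq0$ we write $\Z_d=\Z/d\Z$, so that $\Z_0=\Z$. For an abelian group $B$ we write $B[d]=\{t\in B: dt=0\}$. The length of a module is denoted by $\len$.

\paragraph{Pseudomanifolds.} We work with PL stratified pseudomanifolds without codimension one strata. They need not be irreducible, and their boundaries are collared. The singular set is $\Sigma$, and $cL$ and $\bar cL$ are the open and closed cones on $L$. If $U$ has boundary, then $\hat U=U\cup\bar c(\bd U)$.

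\paragraph{Intersection homology.} The middle perversities are $\bar m(\ell)=\lfloor(\ell-2)/2\rfloor$ and $\bar n(\ell)=\ell-2-\bar m(\ell)$. We abbreviate $I^{\bar m}H_*$ to $IH_*$. A $k$-dimensional polyhedron is \emph{allowable} if it meets each singular stratum, of codimension $\ell$ say, in dimension at most $k-\ell+\bar m(\ell)$. The groups $IH_*(X;B)$ are computed from the chains $\xi$ with coefficients in $B$ for which $|\xi|$ and $|\bd\xi|$ are allowable.

We use freely the standard properties of these groups, which hold for any $B$ \cite{Book}: excision, Mayer--Vietoris sequences, stratified homotopy invariance, topological invariance, and the K\"unneth theorem with a manifold factor. If $L$ is closed of dimension $\ell-1\geq1$, the cone formula reads
\begin{equation}\label{E: cone}
I^{\bar p}H_i(cL;B)\cong\begin{cases}I^{\bar p}H_i(L;B),& i\leq \ell-2-\bar p(\ell),\\ 0,&\text{otherwise.}\end{cases}
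\end{equation}
With Mayer--Vietoris, it gives for compact $U$ of dimension $2k$
\begin{equation}\label{E: hat}
IH_k(\hat U;B)\cong\im\big(IH_k(U;B)\to IH_k(U,\bd U;B)\big).
\end{equation}

\paragraph{Handles.} Triangulate $X$ compatibly with its strata, and let $Z$ be a finite subcomplex of the interior. Let $U_i$ be the second derived neighborhood of the $i$-skeleton of $Z$. Then $U_i$ is obtained from $U_{i-1}$ by attaching a handle $D^i\times\bar c\Lambda_\sigma$ along $\bd D^i\times\bar c\Lambda_\sigma$ for each $i$-simplex $\sigma$ of $Z$. Here $\Lambda_\sigma$ is the simplicial link of $\sigma$ in $X$. Hence
\begin{equation}\label{E: handles}
IH_j(U_i,U_{i-1};B)\cong\bigoplus_{\dim\sigma=i}IH_{j-i}(cL_\sigma;B),
\end{equation}
where $L_\sigma$ is the link of the stratum containing the interior of $\sigma$. Indeed, $IH_*(\bar c\Lambda_\sigma)$ and $IH_*(cL_\sigma)$ are both the intersection homology of a conical neighborhood of an interior point of $\sigma$. For the regular strata, $cL_\sigma$ is a point.

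For a prime power $q$, put $I\chi(X;\Z_q)=\sum_i(-1)^i\len IH_i(X;\Z_q)$. If $X$ is closed, then \eqref{E: handles} with $Z=X$ gives
\begin{equation}\label{E: euler}
I\chi(X;\Z_q)=\sum_{\text{strata }S}\chi_c(S)\,I\chi(cL_S;\Z_q),
\end{equation}
where $\chi_c$ is the compactly supported Euler characteristic.

\paragraph{Intersection numbers.} Stratified general position \cite{Mc} says that a small stratum-preserving isotopy moves compact polyhedra $P,Q$ so that
$$\dim(P\cap Q\cap S)\leq\dim(P\cap S)+\dim(Q\cap S)-\dim S$$
for every stratum $S$. An $\bar m$-allowable cycle and an $\bar n$-allowable cycle of complementary dimension then meet in finitely many regular points. Likewise, a homology of either cycle meets the other away from $\Sigma$. So the intersection number of \cite{GM} is computed in the oriented manifold $X-\Sigma$, and it is defined over $\Q$ and over every $\Z_d$. Since $\bar m\leq\bar n$, every closed oriented $X^{2k}$ has a $(-1)^k$-symmetric pairing $x\cdot y$ on $IH_k$ over these rings.

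The duality theorem of \cite{GM} is usually stated over a field. We need it over $\Z_q$, so we include the proof.

\begin{proposition}\label{P: duality}
Let $R=\Q$ or $R=\Z_q$ with $q$ a prime power, and let $M$ be a compact oriented $n$-dimensional pseudomanifold, possibly with boundary. The intersection pairing
$$I^{\bar m}H_j(M;R)\times I^{\bar n}H_{n-j}(M,\bd M;R)\to R$$
is nonsingular.
\end{proposition}
\begin{proof}
The functor $\Hom_R(\,\cdot\,,R)$ is exact and preserves finite lengths. We induct on $n$. After adding an outer collar, $M$ is the derived neighborhood of a subcomplex, so it has a handle filtration $M_i$. Let $\mathcal H$ be the union of the $i$-handles.

Intersection numbers pair the $\bar m$ sequence of $(M_i,M_{i-1})$ with the $\bar n$ sequence of the triple $(M_i,\mathcal H\cup\bd M_i,\bd M_i)$, compatibly up to sign. By excision, the terms of the second sequence are the groups of $(M_{i-1},\bd M_{i-1})$, $(M_i,\bd M_i)$, and $(\mathcal H,\mathcal H\cap\bd M_i)$. The five lemma and induction on $i$ reduce the claim to a single handle. Removing the factor $D^i$, we are left with
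$$I^{\bar m}H_j(\bar c\Lambda;R)\times I^{\bar n}H_{\ell-j}(\bar c\Lambda,\Lambda;R)\to R,\qquad \ell=n-i.$$
If $\ell\leq1$, the cone is a disk. Otherwise, we may regard the vertex as a stratum and apply \eqref{E: cone}. Both groups vanish for $j>\bar n(\ell)$. For $j\leq\bar n(\ell)$ the pairing is, up to sign, that of $I^{\bar m}H_j(\Lambda;R)$ with $I^{\bar n}H_{\ell-1-j}(\Lambda;R)$. This is nonsingular by the induction on $n$.
\end{proof}

\paragraph{Witt spaces.} A \emph{$G$-Witt space} is a closed oriented pseudomanifold with $IH_k(L;G)=0$ for each link $L$ of even dimension $2k$. Those with boundary are defined in the same way. The condition does not depend on the stratification, and it implies $I^{\bar m}H_*(\,\cdot\,;G)\cong I^{\bar n}H_*(\,\cdot\,;G)$ for the space, absolutely and relative to its boundary \cite[Section 9.1]{Book}. A complex projective variety of pure dimension has only strata of even codimension, so it is $G$-Witt for every $G$.

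The bordism groups $\Om{G}_n$ are the coefficients of a homology theory; see \cite{Ak,F15}. We will often use the following consequence of the definition: a $G$-Witt space $X$ bounds $\bar cX$ if $\dim X$ is odd, or if $\dim X=2k>0$ and $IH_k(X;G)=0$.

\section{Oddities in dimension six}

\subsection{A family of toric threefolds}\label{S: toric}

For $d=2^m\geq2$, define a hypersurface in weighted projective space by
$$V_d=\{x_0x_1x_2=x_3^dx_4\}\subset\PP(1,1,d-1,1,1).$$
Thus $V_2$ is the cubic of Theorem \ref{T: cubic}. Each $V_d$ is a toric variety, whose orbits are distinguished by which coordinates vanish.

\begin{proposition}\label{P: toric}
For all $r,m\geq1$,
$$I\chi(V_{2^m};\Z_{2^r})=8r-4\min(r,m)-\delta_{rm},$$
where $\delta_{rm}$ is the Kronecker delta. Consequently, $IH_3(V_{2^m};\Z_{2^r})$ has odd length if and only if $r=m$.
\end{proposition}
\begin{proof}
The second statement follows from the first, because $IH_i$ and $IH_{6-i}$ have equal length by Proposition \ref{P: duality}. Put $R=\Z_{2^r}$ and $s=\min(r,m)$, so that $R[d]$ and $R/dR$ have length $s$. All coefficients in this proof are in $R$, and $\mu_d$ is the group of $d$th roots of unity.

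The torus fixes the five coordinate points, and each is the origin of a coordinate chart. The chart $x_3\neq0$ is $\C^3$. The chart $x_4\neq0$ is
$$O_1=\{x_0x_1x_2=x_3^d\}\subset\C^4.$$
The charts $x_0\neq0$ and $x_1\neq0$ are copies of
$$O_2=\{uv=x_3^dx_4\}\subset\C^4,$$
and the chart $x_2\neq0$ is the quotient of $O_2$ by the scalar action of $\mu_{d-1}$. Each chart is the open cone on the link of its origin.

The action of $\mu_{d-1}$ is free away from the origin. It extends to a circle action with weights $(d,1,1,1)$, so it is trivial on intersection homology. As $d-1$ is odd, the transfer shows that the last chart has the same intersection homology as $O_2$.

The singular set consists of the three lines $x_i=x_j=x_3=0$, $0\leq i<j\leq2$. It is the union of four fixed points and three copies of $\C^*$. The link of each $\C^*$ is the lens space $\Lambda=S^3/\mu_d$. Orbits of positive dimension have $\chi_c=0$, so \eqref{E: euler} gives
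\begin{equation}\label{E: sum}
I\chi(V_d)=r+I\chi(O_1)+3I\chi(O_2).
\end{equation}

Let $O$ be $O_1$ or $O_2$. By \eqref{E: cone}, $IH_i(O)$ is $IH_i(O-\{0\})$ for $i\leq2$ and vanishes for $i\geq3$. Also by \eqref{E: cone}, $IH_i(\bar c\Lambda,\Lambda)=0$ for $i\leq2$, and $IH_3(\bar c\Lambda,\Lambda)\cong H_2(\Lambda)$. The exact sequence of the pair $(O-\{0\},O^\reg)$ therefore gives $IH_i(O)\cong H_i(O^\reg)$ for $i\leq1$, and
$$IH_2(O)\cong\operatorname{coker}\Big(\bigoplus H_2(\Lambda)\to H_2(O^\reg)\Big),$$
with one summand for each singular line. Dualizing,
\begin{equation}\label{E: ker}
\len IH_2(O)=\len\ker\Big(H^2(O^\reg)\to\bigoplus H^2(\Lambda)\Big).
\end{equation}

\emph{The chart $O_1$.} The map $(a,b,c)\mapsto(a^d,b^d,c^d,abc)$ identifies $O_1$ with $\C^3/\Gamma$, where
$$\Gamma=\{(\zeta_0,\zeta_1,\zeta_2)\in\mu_d^3:\zeta_0\zeta_1\zeta_2=1\}\cong\Z_d\oplus\Z_d.$$
The complement of the three axes is $2$-connected, and $\Gamma$ acts freely on it with quotient $O_1^\reg$. So $H^i(O_1^\reg)=H^i(\Gamma)$ for $i\leq2$, and $\len IH_1(O_1)=2s$.

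The map in \eqref{E: ker} is restriction to the stabilizers of the three axes. In a suitable basis these are generated by $(1,0)$, $(0,1)$, and $(1,1)$. By the K\"unneth theorem, the classes in $H^2(\Gamma)$ that vanish on the first two subgroups form a copy of $\Hom(\Z_d\otimes\Z_d,R)=R[d]$. The element $\kappa\in R[d]$ is represented by the cocycle $((a,b),(a',b'))\mapsto\kappa ab'$.

The standard isomorphism $H^2(\Z_d)\cong R/dR$ sends a normalized cocycle $f$ to $\sum_{i=0}^{d-1}f(i,1)$. Restriction to the third subgroup is therefore
$$R[d]\to R/dR,\qquad \kappa\mapsto\tfrac12d(d-1)\kappa=2^{m-1}(d-1)\kappa.$$
This map is zero if $r<m$, since then $2^{m-1}R=0$. It is zero if $r>m$, since then $R[d]\subset2R$. If $r=m$, its image has order $2$. Hence $\len IH_2(O_1)=s-\delta_{rm}$, and
$$I\chi(O_1)=r-2s+(s-\delta_{rm})=r-s-\delta_{rm}.$$

\emph{The chart $O_2$.} Let $\C^*$ act on $\C^4$ with weights $(1,-d,-1,d)$, and consider the invariant map
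$$(a,b,c,e)\mapsto(u,v,x_3,x_4)=(a^db,\,c^de,\,ac,\,be).$$
The singular set of $O_2$ is the $x_4$-axis. Its preimage is the union of the planes $a=c=0$, $a=e=0$, and $b=c=0$. The complement of these planes is $2$-connected and is a principal $\C^*$-bundle over $O_2^\reg$. So $H^i(O_2^\reg)=H^i(\C P^\infty)$ for $i\leq2$.

On the slice $b=e=1$, transverse to the singular line, the structure group reduces to $\mu_d$. Thus the map in \eqref{E: ker} is the surjection $R\to R/dR$ induced by $\mu_d\subset\C^*$. Hence $IH_1(O_2)=0$, $\len IH_2(O_2)=r-s$, and $I\chi(O_2)=2r-s$.

Substituting into \eqref{E: sum} gives $8r-4s-\delta_{rm}$.
\end{proof}

For the cubic over $\Z_2$, the five fixed points contribute $1,-1,1,1,1$, for a total of $3$.

\subsection{A second example}\label{S: second}

On an oriented $6$-manifold the mod $2$ intersection form is alternating, because $x^2=Sq^1Sq^2x=0$ for $x$ of degree $3$. The next example shows geometrically how this fails for Witt spaces. It is not needed in Section \ref{S: bordism}.

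Let $\lambda$ be the nontrivial line bundle over $\R P^2$, and let $N$ be the disk bundle of $\lambda\oplus\R^2$. Then $N$ is a tubular neighborhood of
$$\R P^2\times\{0\}\subset\R P^3\times D^2\subset\bd(\bar c\R P^3\times D^2).$$
It is also a tubular neighborhood of a standard $\R P^2\subset S^4\subset S^5=\bd D^6$. Indeed, the normal bundle in $S^5$ has $w_1\neq0$ and $w_2=0$, and these classes determine a rank $3$ bundle over a surface. Form the orientable space
$$U=(\bar c\R P^3\times D^2)\cup_N(N\times I)\cup_ND^6.$$
The singular strata of $\hat U$ have codimensions $4$ and $6$, so $\hat U$ is $G$-Witt for every $G$.

\begin{proposition}
$IH_3(\hat U;\Z_2)\cong\Z_2$.
\end{proposition}
\begin{proof}
By \eqref{E: cone} and Mayer--Vietoris, $IH_3(U;\Z_2)\cong H_2(N;\Z_2)\cong\Z_2$. A generator $z$ is the union of $\bar c\R P^2\times\{0\}$, the cylinder $\R P^2\times I$, and the cone on $\R P^2$ in $D^5\subset D^6$. It is allowable because it meets the codimension $4$ stratum in one point. By \eqref{E: hat}, it suffices to show that $z\cdot z=1$.

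Push the first cone off itself in a direction of $D^2$, and push the second in the direction normal to $D^5$. This gives nowhere zero sections $s_1,s_2$ of $\lambda\oplus\R^2$. The number $z\cdot z$ is the mod $2$ number of zeros of a generic homotopy between them. So it is the parity of their difference class $\Delta\in H^2(\R P^2;\Z^\lambda)\cong\Z$.

Since $\chi(S^2)=2$, the twisted Euler numbers of the plane bundles $s_1^\perp$ and $s_2^\perp$ differ by $\pm2\Delta$. The first bundle is $\lambda\oplus\R$, with Euler number $0$. The second is the normal bundle of $\R P^2$ in $S^4$, with Euler number $\pm2$ by the Whitney--Massey theorem \cite{Ma}. Therefore $\Delta$ is odd.
\end{proof}

\section{$G$-Witt bordism groups}\label{S: bordism}

In Subsection \ref{S: prelim} we define the bordism invariants. In Subsection \ref{S: reduction} we reduce the vanishing of intersection homology over $G$ to its vanishing over cyclic groups. Subsection \ref{S: compute} deduces Theorems \ref{T: cubic} and \ref{T: main} from a surgery statement, which is proved in Subsection \ref{S: surgery}. Subsection \ref{S: homology} treats the homology theory.

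\subsection{Preliminaries}\label{S: prelim}

Let $q=p^m$, and let $H$ be a finite $\Z_q$-module with a nonsingular $\pm$-symmetric pairing to $\Z_q$. Choose a submodule $J$ that is maximal subject to $J\subset J^\perp$. Then $J^\perp/J$ is anisotropic: it has no nonzero $x$ with $x\cdot x=0$. It is killed by $p$, since an element $x$ of order $p^e$ with $e\geq2$ would make $p^{e-1}x$ isotropic. So it is a form with values in $p^{m-1}\Z_q\cong\Z_p$.

By d\'evissage \cite{QSS}, the class $[H]$ of this form in the Witt group of $\pm$-symmetric bilinear forms over $\Z_p$ is independent of $J$. The class is additive, and it vanishes if $H$ has a submodule equal to its own annihilator. In the symmetric case the Witt group is $W(\Z_p)$. In the skew case it is $0$ for odd $p$; for $p=2$ it is $\Z_2$, and $[H]$ is $\len H$ mod $2$.

A nonzero anisotropic form has nonzero Witt class \cite[Section III.1]{MH}. Therefore:
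\begin{equation}\label{E: iso}
\text{if $[H]=0$ and $H\neq0$, then $x\cdot x=0$ for some $x\neq0$ in $H$.}
\end{equation}
The same is true of forms over $\Q$.

For a $\Z_q$-Witt space $X^{2k}$, define $w_q(X)=[IH_k(X;\Z_q)]$. For a $\Q$-Witt space, let $w_0(X)$ be the Witt class of $IH_k(X;\Q)$. It lies in $W(\Q)$ for $k$ even and is $0$ for $k$ odd.

These are bordism invariants. Suppose that $X=\bd M$, and let $J$ be the kernel of $i:IH_k(X)\to IH_k(M)$. Then $J=\bd\, IH_{k+1}(M,X)$. The formula $\bd y\cdot x=\pm y\cdot i(x)$ and Proposition \ref{P: duality} give $J^\perp=J$.

The invariants are also unchanged by taking the product with $\C P^2$. Indeed, the middle form of $X\times\C P^2$ is the orthogonal sum of that of $X$ and a split form on $IH_{k-2}(X)\oplus IH_{k+2}(X)$.

\subsection{Reduction to cyclic coefficients}\label{S: reduction}

\begin{lemma}\label{L: coeff}
Let $X$ be a compact pseudomanifold, fix $k$, and put $F(B)=IH_k(X;B)$.
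\begin{enumerate}
\item If $G$ is unbounded and $F(G)=0$, then $F(\Q)=0$.
\item If $F(\Q)=0$, then $F(\Z)$ and $F(\Q/\Z)$ are finite.
\item Suppose $F(\Z)=F(\Q/\Z)=0$. Then $F(\Z_q)=0$ for all but finitely many prime powers $q$. Moreover, $F(G)=0$ whenever $F(\Z_q)=0$ for all $q\in S(G)$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{C: coeff}
A $G$-Witt space is $\Z_q$-Witt for each $q\in S(G)$, and it is $\Q$-Witt if $G$ is unbounded.
\end{corollary}

The corollary follows by applying additivity in the coefficients, and part (1), to the links. It holds equally for spaces with boundary. So $w_q$ for $q\in S(G)$, and $w_0$ for unbounded $G$, are defined on $\Om{G}_{2k}$.

\begin{proof}[Proof of Lemma \ref{L: coeff}]
Intersection homology with any coefficients can be computed simplicially in a triangulation in which the skeleta of the stratification are full subcomplexes \cite[Section 3.3]{Book}. Let $C_i$ be the integral simplicial chain group, and let $C_i'$ be the subgroup spanned by the allowable simplices. Then $F(B)$ is the image of the map
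$$\ker(C'_k\otimes B\to C_{k-1}\otimes B)\longrightarrow\operatorname{coker}(C'_{k+1}\otimes B\to C_k\otimes B).$$
Put both boundary maps into Smith normal form. We obtain integers $a_i,b_j\geq0$ and $c_{ji}$, independent of $B$, such that
$$F(B)=\im\Big((c_{ji}):\bigoplus_iB[a_i]\to\bigoplus_jB/b_jB\Big).$$
In particular, $F(B)=0$ if and only if
\begin{equation}\label{E: cond}
c_{ji}\,B[a_i]\subset b_jB\quad\text{for all }i,j.
\end{equation}

(1) We have $F(\Q)\neq0$ exactly when $a_i=b_j=0$ and $c_{ji}\neq0$ for some $i,j$. In that case $F(G)=0$ forces $c_{ji}G=0$.

(2) Suppose there is no such pair $i,j$. Then $F(\Z)$ lies in the finite group $\bigoplus_{b_j\neq0}\Z_{b_j}$, and $F(\Q/\Z)$ is a quotient of the finite group $\bigoplus_{a_i\neq0}(\Q/\Z)[a_i]$.

(3) If $a_i=0$, then $F(\Z)=0$ shows that $c_{ji}$ is a multiple of $b_j$. If $b_j=0$, then $F(\Q/\Z)=0$ shows that $c_{ji}$ is a multiple of $a_i$. In both cases the condition in \eqref{E: cond} holds for every $B$. Let $N$ be the product of all the nonzero $a_i$ and $b_j$. We claim that $F(B)=0$ if no $q\in S(B)$ divides $N$.

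It suffices to prove $B[a]\subset bB$ when $ab$ divides $N$, and we may do so one prime at a time. Let $p^r$ and $p^s$ be the $p$-parts of $a$ and $b$, with $r\geq1$. An element of order $p$ and finite height $h$ lies in a summand $\Z_{p^{h+1}}$ \cite[Section 27]{Fu}. Hence $B[p]\subset p^{r+s}B$.

If $x\in B[p^i]$ with $2\leq i\leq r$, write $p^{i-1}x=p^{r+s}y$. Then $x-p^{r+s-i+1}y\in B[p^{i-1}]$. By induction on $i$, we get $B[p^i]\subset p^{r+s-i+1}B$. Thus $B[p^r]\subset p^sB$, and so $B[p^r]\subset bB$. This proves the claim. In particular, $F(\Z_q)=0$ for $q\nmid N$.

By Zorn's lemma, $G$ has a pure subgroup $G_1$ that is maximal subject to $NG_1=0$. A bounded pure subgroup is a direct summand, and a bounded group is a direct sum of cyclic groups \cite[Sections 17 and 27]{Fu}. Write $G=G_1\oplus G_2$. By maximality, the claim applies to $G_2$. So $F(G)=F(G_1)$, which is a direct sum of groups $F(\Z_q)$ with $q\in S(G)$.
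\end{proof}

\subsection{Witt bordism over $G$}\label{S: compute}

For $z\in IH_k(X;\Z_d)$ and $t\in B[d]$, let $tz\in IH_k(X;B)$ be the image of $z$ under the coefficient map $\Z_d\to B$, $1\mapsto t$.

\begin{proposition}\label{P: surgery}
Let $X$ be a $G$-Witt space of dimension $2k\geq4$. Let $d\geq0$, and let $z\in IH_k(X;\Z_d)$ satisfy $z\cdot z=0\in\Z_d$. Then $X$ is $G$-Witt bordant to a space $X'$ such that, for every abelian group $B$, the group $IH_k(X';B)$ is isomorphic to a subgroup of
$$IH_k(X;B)/\{tz:t\in B[d]\}.$$
\end{proposition}

We call the passage from $X$ to $X'$ \emph{surgery on $z$}. No relation between $d$ and $G$ is required, and a middle group that has been made zero stays zero under later surgeries. We defer the proof to the next subsection.

\begin{lemma}\label{L: integral}
Let $G$ be unbounded, and let $X$ be a $G$-Witt space of dimension $2k\geq4$ with $w_0(X)=0$. Then $X$ is $G$-Witt bordant to a space whose middle intersection homology vanishes over both $\Z$ and $\Q/\Z$. In particular, $w_q(X)=0$ for all but finitely many $q\in S(G)$.
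\end{lemma}
\begin{proof}
If $IH_k(X;\Q)\neq0$, it has a nonzero isotropic vector by \eqref{E: iso}. Clearing denominators gives an integral class $z$ with $z\cdot z=0$, and surgery on $z$ lowers $\dim IH_k(X;\Q)$. We may therefore assume that $IH_k(X;\Q)=0$. The middle groups over $\Z$ and $\Q/\Z$ are then finite by Lemma \ref{L: coeff}(2).

Every integral class is now torsion, and hence isotropic. So finitely many surgeries kill $IH_k(X;\Z)$.

A class over $\Q/\Z$ is represented by a cycle with coefficients in $\frac1e\Z/\Z$ for some $e$. Thus it has the form $e^{-2}z$, where $z$ is a cycle over $\Z_{e^2}$ all of whose coefficients are divisible by $e$. Then $z\cdot z=0$ in $\Z_{e^2}$, and surgery on $z$ lowers the order of $IH_k(X;\Q/\Z)$. Finitely many surgeries kill this group as well. The last assertion follows from Lemma \ref{L: coeff}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
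In dimension $0$ the spaces and bordisms are manifolds, so the group is $\Z$. In odd dimensions every space bounds its cone.

If $\dim X=2$, then $IH_1(X;G)$ is the first homology of the normalization, which is a closed oriented surface. Ordinary surgeries on curves in $X-\Sigma$ turn this surface into a union of spheres, and the resulting space bounds its cone. From now on, let $n=2k\geq4$.

\emph{Injectivity.} Suppose that $w_q(X)=0$ for all $q\in S(G)$, and that $w_0(X)=0$ if $G$ is unbounded. In the unbounded case, first apply Lemma \ref{L: integral}. The number
$$\sum_{q\in S(G)}\len IH_k(X;\Z_q)$$
is then finite. This follows from Lemma \ref{L: coeff}(3) if $G$ is unbounded, and from the finiteness of $S(G)$ if $G$ is bounded.

If the sum is positive, \eqref{E: iso} provides a nonzero isotropic class over some $\Z_q$ with $q\in S(G)$. Surgery on it lowers one term and raises none, and the invariants remain zero. Eventually the sum is zero. Then $IH_k(X;G)=0$, by Lemma \ref{L: coeff}(3) in the unbounded case, and because $G$ is a direct sum of cyclic groups in the bounded case. So $X$ bounds its cone.

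\emph{The image for $n=4j+2$.} The only invariants that can be nonzero are the $w_{2^m}$ with $2^m\in S(G)$. They define an injection into the direct sum $A_n(G)$; for unbounded $G$ this uses Lemma \ref{L: integral}. By Proposition \ref{P: toric},
$$w_{2^r}\big(V_{2^m}\times(\C P^2)^{j-1}\big)=\delta_{rm}.$$
So the injection is onto.

\emph{The image for $n=4j$.} For $q=p^m$, let $\psi_q:W(\Q)\to W(\Z_p)$ be the residue homomorphism \cite[Section IV.1]{MH} given, for $u$ prime to $p$, by
$$\psi_q\langle p^eu\rangle=\begin{cases}\langle u\rangle,&m-e\text{ odd},\\0,&m-e\text{ even.}\end{cases}$$
For $a\geq1$, put $T_a=\PP(1,1,a)\times(\C P^2)^{j-1}$. The surface $\PP(1,1,a)$ is the Thom space of the plane bundle over $S^2$ with Euler number $a$. By \eqref{E: hat}, its middle group over $R=\Q$ or $\Z_q$ is $R/R[a]$, generated by a class $x$ with $x\cdot x=a$.

Write $a=p^eu$ with $u$ prime to $p$. Over $\Z_q$ the middle group is zero if $e\geq m$, and it is cyclic of order $p^{m-e}$ otherwise. If $m-e=2i>0$, then $p^ix$ generates its own annihilator. If $m-e=2i+1>0$, take $J$ to be generated by $p^{i+1}x$. Then $J^\perp/J$ is generated by $p^ix$, whose self-intersection is $p^{m-1}u$. Hence
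\begin{equation}\label{E: Ta}
w_0(T_a)=\langle a\rangle,\qquad w_q(T_a)=\begin{cases}\psi_q\langle a\rangle,&q\nmid a,\\0,&q\mid a.\end{cases}
\end{equation}

For $q=p^m\in S(G)$ and $u>0$ prime to $p$, consider
$$D_{q,u}=[T_{p^{m-1}u}]-[T_{p^{m+1}u}].$$
The two subscripts differ by a square factor, so $w_0(D_{q,u})=0$. By \eqref{E: Ta}, $w_{q'}(D_{q,u})=0$ unless $q'$ divides exactly one of the subscripts, which means that $q'=p^m$ or $p^{m+1}$. In these two cases the values are $\langle u\rangle$ and $0$, respectively. So the invariants of the classes $D_{q,u}$ generate $A_n(G)$. This finishes the bounded case.

For unbounded $G$, use the injective homomorphism
$$\big(w_0,\ (w_q-\psi_qw_0)_{q\in S(G)}\big).$$
The forms $\langle a\rangle$ with $a\geq1$ generate $W(\Q)$. So every bordism class is a combination of the $[T_a]$ plus a class with $w_0=0$. By \eqref{E: Ta} and Lemma \ref{L: integral}, the homomorphism therefore takes values in $W(\Q)\oplus A_n(G)$. The classes $[T_a]$ and $D_{q,u}$ show that it is onto.

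Finally, the spaces $T_a$ and $V_{2^m}\times(\C P^2)^{j-1}$ are projective toric varieties.
\end{proof}

Theorem \ref{T: cubic} follows from the case $r=m=1$ of Proposition \ref{P: toric} and the case $G=K$ of the proof just given.

\subsection{Surgery over all coefficients at once}\label{S: surgery}

\begin{proof}[Proof of Proposition \ref{P: surgery}]
We may assume that $z\neq0$. We may also assume that $X-\Sigma$ is connected. To arrange this, take connected sums at regular points. This is a bordism, and since $2\leq k\leq 2k-2$ it changes neither the groups $IH_k(X;B)$ nor the pairings.

\emph{Step 1: an irreducible representative.} Represent $z$ by the reduction mod $d$ of an integral chain $\sum n_i\sigma_i$, where the $\sigma_i$ are distinct allowable oriented simplices and $n_i>0$. If $d>0$, add one more term $d\sigma_0$. Here $\sigma_0\subset X-\Sigma$ is a $k$-simplex disjoint from the others, which exists after subdivision. This term does not change $z$, but it will determine the homology of the support for all coefficients.

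For each $i$, choose a $(k+1)$-simplex $\tau_i$ having $\sigma_i$ as a face. Choose $n_i$ distinct points $v$ on the open segment between the barycenters of $\sigma_i$ and $\tau_i$, and replace $n_i\sigma_i$ by the sum of the disks $v*\bd\sigma_i$. The interiors of all these disks are disjoint and lie in $X-\Sigma$.

The disks have codimension $k\geq2$ in the connected manifold $X-\Sigma$. So, as in \cite{Si}, we can join them by disjoint pipes that respect orientations \cite[Chapter 5]{RS}. The result is a polyhedron $Z=Z_0\cup Z^\circ$, where $Z_0=\bigcup\bd\sigma_i$ and $Z^\circ=Z-Z_0$ is a connected oriented $k$-manifold in $X-\Sigma$. We have not changed the intersection with $\Sigma$, so $Z$ is allowable.

The fundamental chain $[Z]$ has boundary $\sum n_i\bd\sigma_i$. Mod $d$ it is a cycle representing $z$. An allowable homology is formed by the solid pipes and the simplices $v*\sigma_i$, which meet $\Sigma$ only in $\sigma_i\cap\Sigma$.

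A $k$-cycle on $Z$ with coefficients in $B$ has a constant coefficient on $Z^\circ$, so it has the form $t[Z]$. Every coefficient of $\bd[Z]$ is a multiple of $d$, and if $d>0$ the faces of $\sigma_0$ have coefficient $\pm d$. Therefore
\begin{equation}\label{E: HZ}
H_k(Z;B)=\{t[Z]:t\in B[d]\}.
\end{equation}

\emph{Step 2: the neighborhood of $Z$.} Make $Z$ a subcomplex, and let $U=U_k$ be its second derived neighborhood, filtered as in \eqref{E: handles}. Let $\sigma$ be an $i$-simplex of $Z$ with $i<k$. If its interior is regular, it contributes to \eqref{E: handles} only in degree $i$. If its interior lies in a singular stratum of codimension $\ell$, then by allowability and \eqref{E: cone} it contributes only in degrees at most
$$\big(k-\ell+\bar m(\ell)\big)+\big(\ell-2-\bar m(\ell)\big)=k-2.$$
Thus $IH_k(U_{k-1};B)=0$.

The $k$-simplices have regular interiors, so $IH_k(U;B)$ injects into
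$$IH_k(U,U_{k-1};B)\cong H_k(U,U_{k-1};B).$$
This injection factors through $H_k(U;B)\cong H_k(Z;B)$. The cycles in \eqref{E: HZ} are allowable, so we conclude that
\begin{equation}\label{E: IHU}
IH_k(U;B)=\{t[Z]:t\in B[d]\}.
\end{equation}

\emph{Step 3: $IH_k(\hat U;B)=0$ for all $B$.} By \eqref{E: hat}, \eqref{E: IHU}, and naturality in the coefficients, it is enough to show that $[Z]$ vanishes in
$$IH_k(U,\bd U;\Z_d)\cong IH_k(U,U-Z;\Z_d).$$
Use a small stratum-preserving isotopy to move $[Z]$ to a cycle $\xi$ in general position with respect to $Z$ and $Z_0$. In a singular stratum of codimension $\ell$, the intersection $|\xi|\cap Z$ has dimension at most
$$2\big(k-\ell+\bar m(\ell)\big)-(2k-\ell)=2\bar m(\ell)-\ell<0.$$
So $|\xi|\cap Z$ is a finite subset of $Z^\circ$.

Let $M=\operatorname{int}U-\Sigma-Z_0$. This is an oriented $2k$-manifold containing $Z^\circ$ as a closed subset. Subdivide $\xi$ finely and discard the simplices that miss $Z$. This shows that the class of $\xi$ in $IH_k(U,U-Z;\Z_d)$ comes from an element of
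$$H_k(M,M-Z^\circ;\Z_d)\cong H^k_c(Z^\circ;\Z_d)\cong\Z_d.$$
The first isomorphism is Alexander duality, and the second holds because $Z^\circ$ is connected and oriented. Their composite is the intersection number with $[Z]$. The element in question is therefore $\pm z\cdot z=0$.

\emph{Step 4: the bordism.} Write $X=U\cup_YU'$, where $Y=\bd U$ has a stratified bicollar $Y\times[-1,1]$. Attach $\bar cY\times[-1,1]$ to $X\times[0,1]$ along the bicollar in $X\times\{1\}$. This gives a bordism from $X$ to $\hat U\amalg\hat U'$. Its links are links of $X$, apart from the link $Y$ of the arc of cone points. Since $Y$ has odd dimension, the bordism is $G$-Witt.

By Step 3, $\hat U$ bounds its cone. So $X$ is bordant to $X'=\hat U'$. By \eqref{E: hat} and excision, $IH_k(X';B)$ is the image of the composite
$$IH_k(U';B)\to IH_k(X;B)\to IH_k(X,U;B).$$
The image of the second map is the quotient of $IH_k(X;B)$ by the image of $IH_k(U;B)$. By \eqref{E: IHU}, this is the quotient in the statement.
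\end{proof}

\subsection{$G$-Witt bordism as a generalized homology theory}\label{S: homology}

\begin{proof}[Proof of Theorem \ref{T: theory}]
Write $E_*(\cdot)=\Om{G}_*(\cdot)$ and $E_s=E_s(\mathrm{pt})$. There is a natural transformation $f:E_*\to h_*$. It takes the fundamental class if $G$ is bounded, and it is the forgetful map of Corollary \ref{C: coeff} otherwise. The proof of Theorem \ref{T: main} provides projections $\pi_s:E_s\to A_s(G)$ such that
$$(f,\pi_s):E_s\to h_s(\mathrm{pt})\oplus A_s(G)$$
is an isomorphism. It remains to extend the $\pi_s$ to transformations of homology theories.

Each $W(\Z_p)$ is $\Z_2$, $\Z_4$, or $\Z_2\oplus\Z_2$, and $W(\Q)\cong\Z\oplus\bigoplus_pW(\Z_p)$ \cite[Chapter IV]{MH}. So $E_s$ is a direct sum of groups $\Z_d$ with $d\in\{0,2,4\}$. Let $X$ represent the generator of one such summand. We define a transformation of homology theories
$$\Omega_r^{SO}(Y;\Z_d)\to E_{r+s}(Y)$$
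that sends the class of a point to $[X]$.

For $d=0$, take the product with $X$. For $d>0$, choose a $G$-Witt space with boundary $Q$ such that $\bd Q$ consists of $d$ copies of $X$. A class on the left is represented by a $\Z_d$-manifold $M$ over $Y$. Thus $\bd M$ consists of $d$ copies of a manifold $\beta M$, all mapped to $Y$ in the same way. Send this class to $(M\times X)\cup(\beta M\times Q)$, oriented compatibly. Products with manifolds and gluings along collars create no new links. The same construction therefore applies to bordisms and to relative cycles, and it commutes with boundary maps.

The spectrum $MSO_{(2)}$ is a wedge of Eilenberg--MacLane spectra with bottom summand $H\Z_{(2)}$; see \cite{TW}. Smashing the inclusion of this summand with a Moore spectrum gives a transformation
$$H_r(Y;\Z_d\otimes\Z_{(2)})\to\Omega_r^{SO}(Y;\Z_d)\otimes\Z_{(2)},$$
which is an isomorphism for a point in degree $0$. Compose the two transformations, and sum over the cyclic summands of all the $E_s$. We obtain
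$$\Theta:\bigoplus_{r+s=n}H_r(Y;E_s\otimes\Z_{(2)})\to E_n(Y)\otimes\Z_{(2)}.$$
Both sides are additive homology theories, and $\Theta$ is an isomorphism for a point. Hence it is an isomorphism for all CW complexes.

The groups $A_s(G)$ are $2$-primary, so $\pi_s$ factors through $E_s\otimes\Z_{(2)}$. Localizing at $2$, applying $\Theta^{-1}$, and then applying the $\pi_s$ gives a transformation
$$\pi:E_n(Y)\to\bigoplus_{r+s=n}H_r(Y;A_s(G)).$$
The pair $(f,\pi)$ is an isomorphism for a point, and hence for all CW complexes.
\end{proof}

\end{document}
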